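\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[colorlinks,breaklinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Impossible intersections via chords]{Impossible intersections in a Weierstrass family: a proof via chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_{\la}$ be the elliptic curve $y^2=x^3+\la$, where $\la\neq0$. A theorem of Mavraki says that if two torsion points of $E_{\la}$ have distinct nonzero $x$-coordinates whose ratio is rational, then this ratio is $-2$ or $-\frac12$, and it determines $\la$ in these cases. In this article we give a short, self-contained proof, based on multiplying the slopes of two chords of $E_{\la}$. It involves no prime other than $2$, and it extends the theorem to all ratios in $\bQ_2$.
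\end{abstract}

\maketitle

\section{Introduction}

Two independent sections of a family of elliptic curves are expected to become torsion together only rarely. For the Legendre family $y^2=x(x-1)(x-\la)$, Masser and Zannier showed that this happens at finitely many parameters, first for the sections with $x$-coordinates $2$ and $3$ \cite{MZ08,MZ10} and then in general \cite{MZ12}. DeMarco, Wang and Ye \cite{DWY} later treated the problem by equidistribution.

Stoll \cite{Stoll} found that a $2$-adic study of division polynomials can often identify these parameters, and that for $2$ and $3$ there are none. Mavraki \cite{Mavraki} replaced the division polynomials by the $2$-adic dynamics of the duplication map, and applied this idea to the Weierstrass family $E_{\la}:y^2=x^3+\la$.

The latter family is our subject. Let $\bC_2$ be the completed algebraic closure of $\bQ_2$, and for $\al\in\bC_2$ put
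\[
T(\al)=\{\la\in\bC_2\setminus\{0\}~:~(\al,\sqrt{\al^3+\la})\in(E_{\la})_{tors}\}.
\]
We prove the following.

\begin{theorem}\label{main}
Let $\al,\beta\in\bC_2\setminus\{0\}$ be distinct, with $\frac{\al}{\beta}\in\bQ_2$. Then $T(\al)\cap T(\beta)$ is empty unless $\frac{\al}{\beta}\in\{-2,-\frac12\}$. In the remaining cases it is given by $T(a)\cap T(-2a)=\{-a^3\}$, for every $a\in\bC_2\setminus\{0\}$.
\end{theorem}

The case $\al,\beta\in\overline{\bQ_2}$, $\frac{\al}{\beta}\in\bQ$ is Mavraki's main result \cite[Theorem 1.1]{Mavraki}. The necessary hypothesis $\al\neq\beta$ is left implicit there.

The only earlier proof that we know of is the original one, which has three stages. The first lists the possible values of $|\la/\al^3|$ for $\la\in T(\al)$, and settles the case $|\al|\neq|\beta|$ \cite[Theorems 2.6 and 2.17]{Mavraki}. For $|\al|=|\beta|$, the second follows the distance between the orbits of $\al$ and $\beta$ under duplication, and shows that both must reach $0$ or both must reach $\infty$ \cite[Lemma 3.4]{Mavraki}. The third excludes these outcomes by reducing recursively defined polynomials modulo odd primes, with a separate argument for the ratio $-1$ \cite[Lemmas 3.7--3.9]{Mavraki}. This last stage needs the ratio to be rational.

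We use instead that if $P$ and $Q$ are torsion, then so are $P+Q$ and $P-Q$. This bounds the slopes of the chords joining $P$ to $Q$ and to $-Q$. The product of the two slopes is $(\al^2+\al\beta+\beta^2)/(\al-\beta)$, which is $2$-adically large for reasons of parity. This observation replaces the second and third stages. From the first stage we need only the two extreme values, and each takes a few lines.

The ingredients have well-known sources. Our Proposition \ref{bounds} is a weak form of \cite[Theorem 2.6]{Mavraki}, and the direct proof that we give rests on Mavraki's idea of using the attracting fixed points $0$ and $\infty$. Upper bounds of this kind for torsion points go back to Lutz, Nagell and Cassels \cite{Cassels}, and it is standard that they keep torsion points $p$-adically apart; see for instance \cite[Section 3]{BIR}. Bounding a slope through the addition formula is a step in the classical proof of the Nagell--Lutz theorem, where it is applied to a tangent \cite[Chapter II]{ST}. Our contribution is to notice that the two chords together give exactly the constant required for Theorem \ref{main}. The proof assumes nothing about elliptic curves beyond the group law.

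The article has two further sections. In Section \ref{sec:bounds} we bound the $x$-coordinate of a single torsion point. In Section \ref{sec:chords} we compare two torsion points and deduce Theorem \ref{main}.

\section{A Weierstrass family: two bounds for torsion points}\label{sec:bounds}

Throughout, $|\cdot|$ is the absolute value of $\bC_2$, normalized by $|2|=\frac12$, and $\la\in\bC_2\setminus\{0\}$. We recall two formulas for the group law \cite[III.2.3]{Silverman}. If $P$ and $Q$ are affine points of $E_{\la}$ with $x(P)\neq x(Q)$, then $P+Q$ is affine, and the slope $m$ of the line through $P$ and $Q$ satisfies
\begin{equation}\label{addition}
m^2=x(P)+x(Q)+x(P+Q).
\end{equation}
Moreover, for every point $P$ we have $x([2]P)=f_{\la}(x(P))$ in $\mathbb{P}^1(\bC_2)$, where
\begin{equation}\label{duplication}
f_{\la}(z)=z\cdot\frac{z^3-8\la}{4(z^3+\la)}.
\end{equation}
A torsion point has only finitely many multiples, so its $x$-coordinate has a finite orbit under $f_{\la}$.

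\begin{proposition}\label{bounds}
Let $z\in\bC_2$ be the $x$-coordinate of an affine torsion point of $E_{\la}$.
\begin{enumerate}
\item[(i)] If $|z|^3\ge|\la|$, then $z^3=-\la$. In particular, we always have $|z|\le|\la|^{1/3}$.
\item[(ii)] If $0<|z|^3\le|8\la|$, then $z^3=8\la$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to show that every element of the sets
\begin{align*}
U&=\{w\in\bC_2~:~|w|^3\ge|\la|,\ w^3\neq-\la\},\\
V&=\{w\in\bC_2~:~0<|w|^3\le|8\la|,\ w^3\neq8\la\}
\end{align*}
has an infinite orbit under $f_{\la}$.

For $w\in U$ we have $|w^3-8\la|=|w|^3$ and $0<|w^3+\la|\le|w|^3$. By \eqref{duplication}, $f_{\la}(w)\neq\infty$ and $|f_{\la}(w)|\ge4|w|$. Hence $f_{\la}(w)\in U$, and the absolute values along the orbit of $w$ increase strictly.

For $w\in V$ we have $|w^3+\la|=|\la|$ and $0<|w^3-8\la|\le|8\la|$. By \eqref{duplication}, $0<|f_{\la}(w)|\le\frac12|w|$. Hence $f_{\la}(w)\in V$, and the absolute values along the orbit of $w$ decrease strictly.
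\end{proof}

\section{A Weierstrass family: two chords and the impossible intersections}\label{sec:chords}

We now apply the upper bound of Proposition \ref{bounds} to the sum and the difference of two torsion points.

\begin{lemma}\label{chords}
Let $\al,\beta\in\bC_2$ be distinct, and let $\la\in T(\al)\cap T(\beta)$. Then
\[
\left|\frac{\al^2+\al\beta+\beta^2}{\al-\beta}\right|\le|\la|^{1/3}.
\]
\end{lemma}

\begin{proof}
Choose torsion points $P=(\al,u)$ and $Q=(\beta,v)$ on $E_{\la}$. The line through $P$ and $\pm Q$ has slope $m_{\pm}=\frac{u\mp v}{\al-\beta}$. As $P$, $Q$ and $P\pm Q$ are affine torsion points, \eqref{addition} and Proposition \ref{bounds}(i) give
\[
|m_{\pm}|^2=|\al+\beta+x(P\pm Q)|\le|\la|^{1/3}.
\]
Therefore $|m_+m_-|\le|\la|^{1/3}$. This is the assertion, because
\[
m_+m_-=\frac{u^2-v^2}{(\al-\beta)^2}=\frac{\al^3-\beta^3}{(\al-\beta)^2}=\frac{\al^2+\al\beta+\beta^2}{\al-\beta}.\qedhere
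\]
\end{proof}

What remains is a parity argument. For every $r\in\bZ_2$, the number $r(r-1)$ is even and $r^2+r+1$ is odd. In particular $r^2+r+1\neq0$, so $1$ is the only cube root of unity in $\bQ_2$, and cubing is injective on $\bQ_2$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\la\in T(\al)\cap T(\beta)$. By symmetry we may assume that $|\al|\le|\beta|$, so that $r=\frac{\al}{\beta}\in\bZ_2\setminus\{0,1\}$. We will show that $\al=-2\beta$ and $\la=-\beta^3$.

Lemma \ref{chords} and the parity observation give
\[
|\la|^{1/3}\ge\left|\frac{\al^2+\al\beta+\beta^2}{\al-\beta}\right|=|\al|\cdot\left|\frac{r^2+r+1}{r(r-1)}\right|\ge2|\al|.
\]
Thus $|\al|^3\le|8\la|$, and Proposition \ref{bounds}(ii) forces $\al^3=8\la$.

Since $r\neq1$, we have $r^3\neq1$, and so $\beta^3\neq8\la$. Proposition \ref{bounds}(ii), applied to $\beta$, then shows that $|\beta|>|\al|$. Hence $r\in2\bZ_2$ and $|\beta|^3\ge8|\al|^3=|\la|$. Now Proposition \ref{bounds}(i) forces $\beta^3=-\la$. It follows that $r^3=-8$, that is, $r=-2$.

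This proves the first assertion, as well as the inclusion $T(a)\cap T(-2a)\subseteq\{-a^3\}$. Conversely, let $\la=-a^3\neq0$. The point $(a,0)\in E_{\la}$ has order $2$. If $x(P)=-2a$, then \eqref{duplication} gives $x([2]P)=x([4]P)=0$, so $[4]P=\pm[2]P$ and $P$ is torsion. Therefore $-a^3\in T(a)\cap T(-2a)$.
\end{proof}

We end with a comment on the hypothesis.

\begin{remark}
The field $\bQ_2$ in Theorem \ref{main} cannot be replaced by its unramified quadratic extension $\bQ_2(\omega)$, where $\omega^2+\omega+1=0$. Indeed, $(x,y)\mapsto(\omega x,y)$ is an automorphism of $E_{\la}$, so $T(\omega\al)=T(\al)$, and this set contains $-\al^3$. For such a pair one of the two chords is horizontal, and Lemma \ref{chords} imposes no condition.
\end{remark}

\end{document}
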